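# A sharp Steinhaus theorem for Haar null sets, and two problems on Polish groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every abelian Polish group, the sum of three analytic sets that are not Haar null contains a translate of every sufficiently small compact set. Two summands do not suffice, even for closed sets in Hilbert space. For sets that are not Haar meagre, two do suffice. This answers two questions of Banakh. It also shows that an analytic convex set is Haar null if and only if it is Haar meagre, solving a problem of Banakh, Głąb, Jabłońska and Swaczyna. We then prove that the Haar null ideal of an arbitrary Polish group satisfies the countable chain condition only if the group is locally compact. Finally, we answer a question of Darji by constructing an uncountable Polish group that is not the union of a meagre set and a Haar null set.

## 1. Introduction

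Let $G$ be a Polish group. A set is *Haar null* [Ch] if it lies in a Borel set $E$ for which some Borel probability measure $\mu$ satisfies $\mu(gEh)=0$ for all $g,h\in G$. It is *Haar meagre* [Da, DRVV] if it lies in a Borel set $E$ for which there are a nonempty compact metric space $M$ and a continuous map $f:M\to G$ with every $f^{-1}(gEh)$ meagre. We call $\mu$ and $f$ *witnesses*.

Both families are translation-invariant $\sigma$-ideals. In locally compact groups they are the usual null and meagre ideals. A witness can always be chosen with compact support, or range, inside a prescribed neighbourhood of the identity. See [EN, §3] for these facts.

### Sums and convex sets

Call a subset $A$ of an abelian Polish group *Haar-open* if there is a neighbourhood $V$ of $0$ such that $A$ contains a translate of every compact $K\subseteq V$. A Haar-open set is neither Haar null nor Haar meagre.

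Banakh's original definition [B] asks that, for every compact $K$ and $p\in K$, some translate of $A$ contain a relative neighbourhood of $p$ in $K$. Our condition clearly implies his. Conversely, if compact sets $K_n$ shrink to $0$ and none translates into $A$, then his condition fails for $K=\{0\}\cup\bigcup_nK_n$ and $p=0$.

Steinhaus's theorem says that the sum of two sets of positive Lebesgue measure has interior points. This has no literal analogue in infinite dimensions: the positive cone of $c_0$ is closed under addition, has empty interior, and is not Haar null. The best previous results were the following.

- Banakh [B] proved that, in countable products of locally compact abelian Polish groups, the sum of two Borel sets that are not Haar null is Haar-open. He asked whether this holds in Banach spaces. He also asked for the Haar meagre analogue in $\mathbb R^\omega$, $c_0$ and $\ell_2$ [B, Problem 12].
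- Matoušková [M2] proved that a closed convex set with empty interior in a separable reflexive space is Haar null. Ravasini [R1] proved that a *closed* convex set in any separable Banach space is Haar null if and only if it is Haar meagre, and later described these sets using the bidual [R2]. Problem 20.5 of [BGJS] asks whether the equivalence holds for analytic convex sets, and analytic additive sets, in Banach spaces.

We settle all these questions.

**Theorem A.** *Let $A_0,A_1,A_2$ be analytic subsets of an abelian Polish group.*

1. *If none of them is Haar null, then $A_0+A_1+A_2$ is Haar-open.*
2. *If neither $A_0$ nor $A_1$ is Haar meagre, then $A_0+A_1$ is Haar-open.*

Both numbers of summands are optimal. For (2), consider $\mathbb R\setminus\mathbb Q$. For (1), we have:

**Theorem B.** *There is a closed set $A\subseteq\ell_2$ such that $A$ is not Haar null and $A+A$ is not Haar-open.*

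**Corollary C.** *Let $C$ be an analytic convex subset of a Polish vector space, or an analytic subset of an abelian Polish group with $C+C\subseteq C$. Then*
$$C\text{ is Haar null}\iff C\text{ is Haar meagre}\iff C\text{ is not Haar-open}.$$

*Proof.* If $C$ is not Haar null, or not Haar meagre, then $C+C+C$ is Haar-open by Theorem A. This set is the dilate $3C$ in the convex case, and is contained in $C$ in the additive case. So $C$ is Haar-open. The converse was noted above. ∎

Thus Ravasini's theorem needs neither closedness, nor a norm, nor local convexity.

### Arbitrary Polish groups

An ideal satisfies the *countable chain condition* (ccc) if every disjoint family of Borel sets outside it is countable. Christensen asked whether the Haar null ideal is ccc. Dougherty [Do] gave counterexamples. Solecki [S1, S2] showed that ccc fails in every non-locally compact Polish group *with a two-sided invariant metric*. Darji [Da] deduced that non-locally compact abelian Polish groups contain meagre sets that are not Haar meagre. We remove the hypothesis on the metric.

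**Theorem D.** *Let $G$ be any non-locally compact Polish group. There are a closed set $P\subseteq G$ and a continuous map $\varphi:P\to\mathbb N^{\mathbb N}$ each of whose fibres contains a left translate of every compact subset of $G$.*

*Consequently, each of the following is equivalent to local compactness of a Polish group: the Haar null ideal is ccc; the Haar meagre ideal is ccc; every meagre set is Haar meagre.*

Darji asked whether every uncountable Polish group is the union of a meagre set and a Haar null set [DEKKV, Question 1.5], [EV, Question 5.6]. The answer is positive for locally compact groups, for groups with a two-sided invariant metric, and for many automorphism groups [CK, DEKKV]. Elekes and Vidnyánszky also asked whether a countable set can fail to lie in a Haar null $G_\delta$ set [EV, Question 5.5].

**Theorem E.** *There is an uncountable Polish group in which every comeagre set contains a two-sided translate of every compact set. This group is not the union of a meagre set and a Haar null set, and no countable dense subset of it lies in a Haar null $G_\delta$ set.*

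The four sections below are independent of one another.

## 2. Proof of Theorem A

Fix a complete invariant metric $d$ on the abelian Polish group $G$. Write
$$|x|=d(x,0),\qquad B(r)=\{x:|x|<r\},\qquad H[D]=\{z:z+D\subseteq H\}.$$

Analytic sets are universally measurable, and their continuous preimages have the Baire property. We also use the following known fact. If an analytic set itself satisfies the witness condition in either definition, then it is Haar null [S1], respectively Haar meagre [DV]. In other words, the required Borel superset exists automatically.

The first lemma is a form of Matoušková's criterion [M1].

**Lemma 2.1.** *Let $H$ be analytic and not Haar null, and let $0<\delta<1$. There is $r>0$ such that every probability measure $\mu$ with compact support in $B(r)$ satisfies $\mu(H-t)>1-\delta$ for some $t$.*

*Proof.* Otherwise there are independent random variables $X_n$ with values in $B(2^{-n})$ such that $\mathbb P(X_n+t\in H)\le1-\delta$ for all $t$. Fix $t$, and let $E$ be the event $t+\sum_nX_n\in H$. Integrating first in $X_{n+1}$ gives
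$$\mathbb P(E\mid X_1,\dots,X_n)\le1-\delta.$$
By Lévy's zero–one law, $\mathbb P(E)=0$. So the law of $\sum_nX_n$ witnesses that $H$ is Haar null, a contradiction. ∎

**Lemma 2.2.** *Let $H$ be analytic.*

1. *Suppose $H$ is not Haar null and $0<\delta<1$. There is $r>0$ such that every nonempty finite $F\subseteq B(r)$ has a random nonempty subset $D$ for which $H[D]$ is never Haar null and*
$$\mathbb P(y\in D)\ge1-\delta\qquad\text{for every }y\in F.$$
2. *Suppose $H$ is not Haar meagre. There is $r>0$ such that, for every nonempty finite $F\subseteq B(r)$, the set $H[F]$ is not Haar meagre.*

*Proof.* (1) Choose $r$ so that Lemma 2.1 holds with radius $2r$, and fix $F$. Let $N$ be the union of those sets $H[D]$, $D\subseteq F$, that are Haar null. Let $\lambda$ be a witness for $N$ with compact support in $B(r)$.

Let $p$ be any probability measure on $F$. Lemma 2.1, applied to $p*\lambda$, gives $t$ with
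$$\int p\{y\in F:u+t+y\in H\}\,d\lambda(u)>1-\delta.$$
Since $u+t\notin N$ for $\lambda$-almost every $u$, there is $v\notin N$ such that $D=\{y\in F:v+y\in H\}$ has $p(D)>1-\delta$. As $v\in H[D]\setminus N$, the set $H[D]$ is not Haar null.

Consider the finite game in which one player picks $y\in F$, the other picks a nonempty $D\subseteq F$ with $H[D]$ not Haar null, and the payoff is $\mathbf 1_D(y)$. We have shown that every mixed strategy $p$ has a reply with payoff above $1-\delta$. The minimax theorem now gives the required random $D$.

(2) Otherwise there are nonempty finite sets $F_n\subseteq B(2^{-n})$ with $H[F_n]$ Haar meagre. Let $f:M\to G$ be a witness for $N=\bigcup_nH[F_n]$. Define a continuous map
$$\Phi:M\times\prod_nF_n\to G,\qquad \Phi(m,(y_n))=f(m)+\sum_ny_n.$$
For some $t$, the set $\Phi^{-1}(H+t)$ is nonmeagre. It is therefore comeagre in a nonempty open set of the form
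$$M'\times\{y_1\}\times\dots\times\{y_{n-1}\}\times\prod_{k\ge n}F_k.$$
Intersect its finitely many slices indexed by $F_n$ and apply the Kuratowski–Ulam theorem. We obtain $(y_k)_{k>n}$ such that, with $v=\sum_{k\ne n}y_k$,
$$f(m)+v+F_n\subseteq H+t$$
for comeagre many $m\in M'$. Hence $f^{-1}(N+t-v)$ is nonmeagre, a contradiction. ∎

We want to iterate this lemma along finer and finer nets of a compact set. The difficulty is that the radius available after one step may be much smaller than the mesh of the net just used. We therefore alternate between two sets: each handles the compact set down to the scale at which the other can resume.

**Proposition 2.3.** *Let $A_0,A_1$ be analytic and not Haar null, and let $\eta>0$. There is $r>0$ with the following property. For every nonempty compact $K\subseteq B(r)$ there is a random variable $Z$, whose law has compact support in a translate of $B(\eta)$, such that*
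$$\mathbb P(Z+x\in A_0+A_1)\ge\tfrac12\qquad\text{for every }x\in K.$$
*If instead $A_0,A_1$ are analytic and not Haar meagre, the same holds with $Z$ constant.*

*Proof.* Let *positive* mean not Haar null or not Haar meagre, according to the case. Fix continuous surjections $\pi_i:\mathbb N^{\mathbb N}\to A_i$. For a finite string $\sigma$, let $A_i(\sigma)$ be the image under $\pi_i$ of the sequences extending $\sigma$.

A *state of type $i$ and depth $k\ge0$* consists of nonempty finite sets $E_1,\dots,E_k\subseteq G$, a string $\sigma(y)\in\mathbb N^k$ for each $y\in E_1\times\dots\times E_k$, a positive analytic set $H$, and a point $z\in H$, such that
$$H+y_1+\dots+y_k\subseteq A_i(\sigma(y))\qquad\text{for all }y. \tag{2.1}$$
For $k=0$ this means $H\subseteq A_i$.

*Extending a state.* Suppose that $D$ is finite and nonempty, $H[D]$ is positive, and $\varepsilon>0$. We claim that there is a state of depth $k+1$ with $E_{k+1}=D$, with each $\sigma(y,y')$ extending $\sigma(y)$, and with a set $H'\subseteq H[D]$ of diameter at most $\varepsilon$.

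Indeed, $A_i(\sigma)=\bigcup_jA_i(\sigma j)$, and there are only finitely many pairs $(y,y')$. So $H[D]$ is a countable union of analytic sets of diameter at most $\varepsilon$, each of which satisfies (2.1) at depth $k+1$ for some choice of extended strings. One of these sets is positive.

*The construction.* Put $\varepsilon_n=2^{-n-3}\eta$ and $\delta_n=2^{-n-2}$ for $n\ge0$. We construct random states $\Sigma_n$ of type $n\bmod2$ and depth $\lfloor n/2\rfloor$. Each takes finitely many values. Its set $H_n$ has diameter at most $\varepsilon_n$, and its point is called $z_n$.

Once $\Sigma_n$ is defined, fix a nonrandom $r_n\in(0,\varepsilon_n]$ for which Lemma 2.2, with $\delta=\delta_n$, holds for every value of $H_n$.

Start with nonrandom states $\Sigma_0,\Sigma_1$ of depth $0$, and put $r=r_0$. Given $K$, put $K_0=K$.

At step $n$ we have $\Sigma_n,\Sigma_{n+1}$ and a nonrandom nonempty compact set $K_n\subseteq B(r_n)$. In particular, $r_{n+1}$ is already known. Choose a finite $(r_{n+1}/2)$-net $F_n\subseteq K_n$ and put
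$$K_{n+1}=\{x\in K_n-F_n:|x|\le r_{n+1}/2\}.$$
Then $K_n\subseteq F_n+K_{n+1}$. Conditionally on the earlier choices, choose a random $D_n\subseteq F_n$ by applying Lemma 2.2(1) to $H_n$. In the Haar meagre case take $D_n=F_n$. Let $\Sigma_{n+2}$ be an extension of $\Sigma_n$ by $D_n$, with diameter bound $\varepsilon_{n+2}$, chosen as a function of $(\Sigma_n,D_n)$.

*The limit.* For $y\in D_n$, both $z_n$ and $z_{n+2}+y$ lie in $H_n$. Hence $|z_{n+2}-z_n|\le2\varepsilon_n$. So the limits $Z_i=\lim_kz_{2k+i}$ exist uniformly, for $i=0,1$. Put $Z=Z_0+Z_1$. It is a uniform limit of finitely valued random variables, so its range is totally bounded. Moreover $|Z-z_0-z_1|\le\eta/2$.

Fix $x\in K$. Since $r_n\to0$, we can write $x=\sum_ny_n$ with nonrandom $y_n\in F_n$. With probability at least $1-\sum_n\delta_n=1/2$, we have $y_n\in D_n$ for every $n$.

On this event, the strings attached to $(y_i,y_{2+i},\dots,y_{2k-2+i})$, for $k=1,2,\dots$, are the initial segments of one sequence $\alpha_i$. By (2.1),
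$$z_{2k+i}+\sum_{j<k}y_{2j+i}\in A_i(\alpha_i|k).$$
Continuity of $\pi_i$ gives
$$Z_i+\sum_jy_{2j+i}=\pi_i(\alpha_i)\in A_i.$$
Adding the cases $i=0,1$ yields $Z+x\in A_0+A_1$. In the Haar meagre case no random choice was made, so $Z$ is constant. ∎

**Proof of Theorem A.** Part (2) is the last assertion of Proposition 2.3.

For (1), let $\eta$ be the radius given by Lemma 2.1 for $A_2$ and $\delta=1/2$. Take $r$ from Proposition 2.3. Given a nonempty compact $K\subseteq B(r)$, take the corresponding $Z$. By Lemma 2.1 there is $w\in G$ with
$$\mathbb P(w-Z\in A_2)>\tfrac12.$$
For each $x\in K$, this event meets the event $Z+x\in A_0+A_1$. Therefore $w+K\subseteq A_0+A_1+A_2$. ∎

## 3. Proof of Theorem B

### The set

For $k\ge1$ put
$$\theta_k=2^{-k},\qquad d_k=3k+4,\qquad M_k=8^kd_k+3k+1.$$
Let $T$ be the tree of nonempty finite sequences whose $k$-th entry is a nonzero vector of $\mathbb F_2^{M_k}$. Each level of $T$ is finite. For a node $t$ of length $k$, write $\theta(t)=\theta_k$. We work in the real Hilbert space $X=\ell_2(T\sqcup\mathbb N)$, with unit vectors $e_t$ and $e_n$.

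Let $\Psi_k$ be the finite set of linear maps $\mathbb F_2^{M_k}\to\mathbb F_2^{d_k}$. Fix a sequence $(\psi_{k,m})_{m\in\mathbb N}$ in which each member of $\Psi_k$ occurs infinitely often. For $\psi\in\Psi_k$, let $T(\psi)$ be the set of nodes of length $k$ or $k+1$ whose $k$-th entry lies in $\ker\psi$.

Let $a\in X$. A node $t$ is *quiet for $a$* if $|a_t|\le\theta(t)$. An *$l$-needle of $a$* is a node $s$, of some length $N\ge l$, such that:

- $a_t>3\theta(t)$ for $t=s|l,\dots,s|N$;
- $a_t<3\theta(t)$ for every child $t$ of one of these nodes that is not an initial segment of $s$.

Two $l$-needles $s,s'$ with $s|l=s'|l$ coincide. Otherwise one of them continues past their longest common initial segment, and its next node satisfies both strict inequalities. So every $a$ has only finitely many $l$-needles.

Let $A$ be the set of $a\in X$ such that, for every $k\ge1$, some $m\in\mathbb N$ satisfies:

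- **(a)** $a_m\ge2\theta_k$, and $a_n\ge-\theta_k$ for all integers $n\ge m$;
- **(b)** every node of $T(\psi_{k,m})$ is quiet for $a$;
- **(c)** $a$ has no $k$-needle of length greater than $m$.

For fixed $k$ and $m$ these conditions define a closed set. For fixed $k$ these closed sets form a locally finite family, because of the condition $a_m\ge2\theta_k$. Hence $A$ is closed.

### The set $A$ is not Haar null

Let $\mu$ be a probability measure supported on a compact subset $L$ of the unit ball. It suffices to find $z$ with $\mu(A-z)>0$.

A given nonzero vector lies in the kernel of a uniformly random $\psi\in\Psi_k$ with probability $2^{-d_k}$. So some $\psi_k\in\Psi_k$ satisfies
$$\int\sum_{t\in T(\psi_k)}u_t^2\,d\mu(u)\le2^{-d_k}.$$
By Markov's inequality, the set of $u$ for which some node of $T(\psi_k)$ is not quiet has measure at most $4^{k+1}2^{-d_k}=2^{-k-2}$.

Choose $m_1<m_2<\cdots$ with $\psi_{k,m_k}=\psi_k$, and so large that:

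- $|u_n|\le\theta_k$ for all $u\in L$ and $n\ge m_k$;
- the set of $u$ having a $k$-needle longer than $m_k$ has measure at most $2^{-k-2}$.

The first requirement can be met by compactness, and the second because every vector has finitely many $k$-needles.

Put $z=\sum_k3\theta_ke_{m_k}$. For every $u\in L$, the vector $u+z$ satisfies (a) with $m=m_k$. Adding $z$ does not change the tree coordinates. So (b) and (c) also hold for all $k$, outside a set of measure at most $2\sum_{k\ge1}2^{-k-2}=1/2$. Thus $\mu(A-z)\ge1/2$.

### The set $A+A$ is not Haar-open

Let $K_j$ be the closure of the set of vectors
$$x_{l,s}=\sum_{k=l}^N6\theta_ke_{s|k},$$
where $j\le l\le N$ and $s$ has length $N$. Since the levels of $T$ are finite, $K_j$ is compact. It lies in the ball of radius $12\theta_j$. We show that $w+K_j\not\subseteq A+A$ for every $j$ and every $w\in X$.

Choose $l\ge j$ with $2^l\ge5\|w\|^2$. For $k\ge l$ put
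$$\Lambda_k=\{n\in\mathbb N:w_n\ge\theta_k\},\qquad W_k=\bigcap_{n\in\Lambda_k}\ker\psi_{k,n}\subseteq\mathbb F_2^{M_k}.$$
We have $|\Lambda_k|\le4^k\|w\|^2\le8^k$. Hence $\dim W_k\ge3k+1$, and $W_k$ has more than $8^k$ nonzero vectors. On the other hand, at most
$$(4^k+4^{k+1})\|w\|^2\le8^k$$
nodes of length $k$ are not quiet for $w$ or have a child that is not quiet for $w$.

Fix $N\ge l$ larger than every element of $\Lambda_l$. By the two counts, we can choose a node $s$ of length $N$, entry by entry, so that for $l\le k\le N$:

- the $k$-th entry of $s$ belongs to $W_k$;
- $s|k$ and all its children are quiet for $w$.

Suppose that $w+x_{l,s}=a+b$ with $a,b\in A$. Choose integers $m_k(a)$ and $m_k(b)$ satisfying (a)–(c) for $a$ and $b$. Say that $b$ *leads at $k$* if $m_k(b)\ge m_k(a)$, and similarly for $a$.

Suppose $b$ leads at $k\in[l,N]$, and put $m=m_k(b)$. By (a), $w_m=a_m+b_m\ge\theta_k$, so $m\in\Lambda_k$. By (b) and the choice of $s$,
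$$s|k\text{ and all its children are quiet for }b. \tag{3.1}$$
The same holds for $a$ when $a$ leads.

By symmetry, assume that $b$ leads at $l$. Suppose that $l\le k<N$, that $b$ leads at $k$, and that $a$ leads at $k+1$. Then $t=s|(k+1)$ is quiet for $a$, $b$ and $w$. This contradicts $a_t+b_t-w_t=6\theta(t)$. Hence $b$ leads at every $k\in[l,N]$.

Now use (3.1) in the identity $a=x_{l,s}+w-b$. It gives $a_t\ge4\theta(t)$ at the nodes $s|l,\dots,s|N$, and $a_t\le2\theta(t)$ at their other children. Thus $s$ is an $l$-needle of $a$. By (c),
$$N\le m_l(a)\le m_l(b).$$
But $m_l(b)\in\Lambda_l$, contrary to the choice of $N$. ∎

## 4. Proof of Theorem D

Let $G$ be a non-locally compact Polish group with a compatible left-invariant metric $d$. Write $|g|=d(g,1)$ and $B(r)=\{g:|g|<r\}$. All metric notions refer to $d$. This metric need not be complete, but
$$d^*(x,y)=d(x,y)+d(x^{-1},y^{-1})$$
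is complete [BK, §1.2]. For every totally bounded set $L$, approximation by finite nets shows that
$$\sup_{y\in L}d(ty,y)\to0\qquad\text{as }t\to1. \tag{4.1}$$

We follow Solecki's idea [S1, S2] of translating finite approximations of compact sets apart. The next lemma is what replaces two-sided invariance. Call a set *separated* if the distances between its distinct points have a positive lower bound.

**Lemma 4.1.** *There are infinite separated sets $S_m\subseteq B(2^{-m})$, $m\ge1$, such that the product $s_1s_2\cdots$ converges in $G$ whenever $s_i\in S_{m_i}$ and $m_1<m_2<\cdots$.*

*Proof.* Suppose first that $d$ is complete. No ball is totally bounded, so each $B(2^{-m})$ contains an infinite separated set. The partial products $p_i$ are Cauchy, since $d(p_i,p_{i-1})=|s_i|<2^{-m_i}$.

Now suppose that $(x_j)$ is a Cauchy sequence with no limit. For fixed $i$, consider
$$R_i=\{x_j^{-1}x_i:j\ge i\}.$$
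These sets shrink to $1$ as $i\to\infty$. The set $R_i^{-1}$ is totally bounded, because $(x_i^{-1}x_j)_j$ is Cauchy. The set $R_i$ is not totally bounded: otherwise $(x_i^{-1}x_j)_j$ would have a $d^*$-Cauchy subsequence, and $(x_j)$ would converge. So every neighbourhood of $1$ contains an infinite separated set $S$ with $S^{-1}$ totally bounded.

For such a set, (4.1) shows that $|sts^{-1}|=d(ts^{-1},s^{-1})$ tends to $0$ as $t\to1$, uniformly in $s\in S\cup\{1\}$. This uniformity passes to finite products of such sets. We can therefore choose sets $S_m\subseteq B(2^{-m})$ of this kind recursively, so that
$$pS_mp^{-1}\subseteq B(2^{-m})\qquad\text{for all }p\in(S_1\cup\{1\})\cdots(S_{m-1}\cup\{1\}).$$
The partial products are $d$-Cauchy as before. They now also satisfy
$$d(p_i^{-1},p_{i-1}^{-1})=|p_{i-1}s_ip_{i-1}^{-1}|<2^{-m_i}.$$
So they are $d^*$-Cauchy, and converge. ∎

The next lemma is due to Solecki [S3] and Uspenskij [U]. We include its short proof.

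**Lemma 4.2.** *There is $\varepsilon_0>0$ such that, for all finite $F,Z\subseteq G$, some $s\in G$ satisfies $d(sF,Z)\ge5\varepsilon_0$.*

*Proof.* If $G$ were totally bounded for $d$, it would be so for $d^*$, and hence compact. So we can choose $V=B(5\varepsilon_0)$ such that $EV^2\ne G$ for every finite $E$.

If the conclusion fails, then $G=ZVF^{-1}$. Write $G=EVF'$ with $E,F'$ finite and $|F'|$ minimal. Pick $f\in F'$ and $x\notin EV^2$. Then $xVf$ misses $EVf$, so $Vf\subseteq x^{-1}EV(F'\setminus\{f\})$. Hence
$$G=(E\cup Ex^{-1}E)\,V\,(F'\setminus\{f\}),$$
contradicting minimality. ∎

### Construction of $P$ and $\varphi$

Put $S_0=G$. For $m\ge1$ define
$$\rho_m(y)=\inf\{d(sy,s'y):s,s'\in S_m,\ s\ne s'\}.$$
This function is $2$-Lipschitz. It is positive everywhere, because the elements $s^{-1}s'$ stay away from $1$ and conjugation by $y$ is a homeomorphism.

Fix a countable dense set $\Gamma\subseteq G$. A *channel* is either $c_0=(0,\varepsilon_0)$ or a pair $(m,\varepsilon)$ with $m\ge1$ and $\varepsilon>0$ rational. A *message* for the channel $c=(m,\varepsilon)$ is a triple $v=(F,c',j)$, where $F\subseteq\Gamma$ is finite and nonempty, $c'$ is a channel, and $j\in\mathbb N$. If $m\ge1$, we also require $\rho_m>10\varepsilon$ on $F$.

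Fix $c$ and enumerate its countably many messages. Recursively choose $s_{c,v}\in S_m$ so that the finite sets $s_{c,v}F$ belonging to different messages are at least $5\varepsilon$ apart. For $m=0$ this is possible by Lemma 4.2. For $m\ge1$, given $f\in F$ and a previously placed point $z$, at most one $s\in S_m$ has $d(sf,z)<5\varepsilon$. So only finitely many $s$ are excluded.

For fixed $c$, the closed sets
$$C_{c,v}=\{y:d(y,s_{c,v}F)\le2\varepsilon\}$$
are at mutual distance at least $\varepsilon$.

We *decode* $y\in G$ as follows. Start with $y_0=y$ and the channel $c_0$. If $y_i\in C_{c_i,v}$ for some $v=(F,c',j)$, which is then unique, output $j$ and put
$$y_{i+1}=s_{c_i,v}^{-1}y_i,\qquad c_{i+1}=c'.$$
Otherwise stop. Let $P$ be the set of points for which decoding never stops, and let $\varphi(y)$ be the output sequence.

By induction and the separation of the sets $C_{c,v}$, the points that survive $i$ steps form a closed set, on which the first $i$ messages are locally constant. So $P$ is closed and $\varphi$ is continuous.

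### The fibres

Let $K$ be nonempty and compact, and let $\alpha=(\alpha_i)_{i\ge0}\in\mathbb N^{\mathbb N}$. Using (4.1) and the positivity of $\rho_m$, choose $m_1,\varepsilon_1,m_2,\varepsilon_2,\dots$ in this order, with $0=m_0<m_1<\cdots$ and $\varepsilon_1,\varepsilon_2,\dots$ positive rationals, so that:

- $d(ty,y)\le\varepsilon_i$ whenever $i\ge0$, $y\in K$ and $|t|\le2^{1-m_{i+1}}$;
- $\rho_{m_i}>12\varepsilon_i$ on $K$ for $i\ge1$.

Put $c_i=(m_i,\varepsilon_i)$. Choose finite sets $F_i\subseteq\Gamma$ within Hausdorff distance $\varepsilon_i$ of $K$. Then $v_i=(F_i,c_{i+1},\alpha_i)$ is a message for $c_i$. Put
$$s_i=s_{c_i,v_i},\qquad g_i=s_is_{i+1}\cdots.$$
These products converge by Lemma 4.1, and $|g_{i+1}|\le2^{1-m_{i+1}}$. For $y\in K$ it follows that
$$d(g_iy,s_iF_i)=d(g_{i+1}y,F_i)\le2\varepsilon_i.$$
So the decoding of $g_0y$ passes through the points $g_iy$ and outputs $\alpha$. Thus $g_0K\subseteq\varphi^{-1}(\alpha)$.

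The fibres are continuum many disjoint closed sets, and none is Haar null or Haar meagre. By separability, all but countably many are nowhere dense. So all three properties in the last assertion of Theorem D fail. In a locally compact Polish group all three hold, since the two ideals are then the usual null and meagre ideals. ∎

## 5. Proof of Theorem E

Let $G$ be the group of increasing piecewise linear bijections of $[0,\infty)$ that have rational slopes, rational breakpoints, and only finitely many breakpoints in each bounded interval. It is uncountable. Put
$$V_t=\{g\in G:g\text{ is the identity on }[0,t]\}.$$
These subgroups have trivial intersection, and $gV_tg^{-1}=V_{g(t)}$. So they form a neighbourhood base for a Hausdorff group topology. The basic neighbourhood $gV_t$ consists of the maps that agree with $g$ on $[0,t]$.

There are only countably many restrictions of elements of $G$ to each $[0,n]$. The map
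$$g\longmapsto\bigl(g|_{[0,n]},\,g^{-1}|_{[0,n]}\bigr)_{n\in\mathbb N}$$
embeds $G$ in a countable product of countable discrete spaces. Its image is closed, since a limit point defines two mutually inverse maps of the required form. Hence $G$ is Polish.

**Lemma 5.1.** *If $K\subseteq G$ is compact and $U\subseteq G$ is dense and open, then*
$$\{(g,h):gKh^{-1}\subseteq U\}$$
*is dense and open in $G\times G$.*

*Proof.* Openness follows from compactness. For density, assume $K\ne\varnothing$, and fix $g_0,h_0\in G$ and $t>0$. We find a pair in the set that agrees with $(g_0,h_0)$ on $[0,t]$.

The function $k\mapsto k^{-1}(t)$ is locally constant. So there is $p\ge t$ with $k(p)\ge t$ for all $k\in K$. The elements of $K$ have only finitely many restrictions to $[0,p+1]$. Choose representatives $k_1,\dots,k_n\in K$, numbered so that
$$k_1(p)\le\dots\le k_n(p).$$

There are rationals $a_j<b_j$ in $(p,p+1)$ such that
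$$b_j<a_{j+1}\quad\text{and}\quad k_j(b_j)<k_{j+1}(a_{j+1})\qquad(j<n). \tag{5.1}$$
To see this, choose them in decreasing order of $j$. Since $k_j(p)\le k_{j+1}(p)<k_{j+1}(a_{j+1})$, it suffices to take $a_j$ and $b_j$ close enough to $p$.

We now define $(g_j,h_j)$ for $j=1,\dots,n$. By density, choose $u_j\in U$ that agrees with $g_{j-1}k_jh_{j-1}^{-1}$ on $[0,h_{j-1}(a_j)]$. By openness, choose an integer $N_j>h_{j-1}(a_j)$ with $u_jV_{N_j}\subseteq U$. Choose $h_j\in G$ that agrees with $h_{j-1}$ on $[0,a_j]$ and has $h_j(b_j)=N_j$. Put
$$g_j=u_jh_jk_j^{-1}.$$
For $x\le a_j$ we have $g_j(k_jx)=u_j(h_{j-1}x)=g_{j-1}(k_jx)$. So $g_j$ agrees with $g_{j-1}$ on $[0,k_j(a_j)]$.

Let $(g,h)=(g_n,h_n)$. This pair agrees with $(g_0,h_0)$ on $[0,t]$. By (5.1), for each $j$ the map $h$ agrees with $h_j$ on $[0,b_j]$, and $g$ agrees with $g_j$ on $[0,k_j(b_j)]$.

Finally, let $k\in K$, and choose $j$ such that $k=k_j$ on $[0,p+1]$. For $x\le b_j$,
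$$gkx=g_jk_jx=u_jh_jx=u_jhx.$$
So $gkh^{-1}$ agrees with $u_j$ on $[0,N_j]$, and therefore belongs to $U$. ∎

A comeagre set contains a countable intersection of dense open sets. By Lemma 5.1 and the Baire category theorem in $G\times G$, it contains a two-sided translate of any given compact set. Since witnesses may be taken compactly supported, no comeagre subset of $G$ is Haar null. Complements of meagre sets and dense $G_\delta$ sets are comeagre, so Theorem E follows. ∎

## References

[B] T. Banakh, *Haar-open sets: a right way of generalizing the Steinhaus sum theorem to non-locally compact groups*, arXiv:1805.07515.

[BGJS] T. Banakh, S. Głąb, E. Jabłońska, J. Swaczyna, *Haar-$\mathcal I$ sets: looking at small sets in Polish groups through compact glasses*, Dissertationes Math. 564 (2021). Problem numbering follows arXiv:1803.06712.

[BK] H. Becker, A. S. Kechris, *The Descriptive Set Theory of Polish Group Actions*, Cambridge University Press, 1996.

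[Ch] J. P. R. Christensen, *On sets of Haar measure zero in abelian Polish groups*, Israel J. Math. 13 (1972), 255–260.

[CK] M. P. Cohen, R. R. Kallman, *Openly Haar null sets and conjugacy in Polish groups*, Israel J. Math. 215 (2016).

[Da] U. B. Darji, *On Haar meager sets*, Topology Appl. 160 (2013), 2396–2400.

[DEKKV] U. B. Darji, M. Elekes, K. Kalina, V. Kiss, Z. Vidnyánszky, *The structure of random automorphisms of countable structures*, arXiv:1705.07593.

[DRVV] M. Doležal, M. Rmoutil, B. Vejnar, V. Vlasák, *Haar meager sets revisited*, arXiv:1510.01613.

[DV] M. Doležal, V. Vlasák, *Haar meager sets, their hulls, and relationship to compact sets*, arXiv:1603.09510.

[Do] R. Dougherty, *Examples of non-shy sets*, Fund. Math. 144 (1994), 73–88.

[EN] M. Elekes, D. Nagy, *Haar null and Haar meager sets: a survey and new results*, arXiv:1606.06607.

[EV] M. Elekes, Z. Vidnyánszky, *Haar null sets without $G_\delta$ hulls*, arXiv:1312.7667.

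[M1] E. Matoušková, *The Banach–Saks property and Haar null sets*, Comment. Math. Univ. Carolin. 39 (1998), 71–80.

[M2] E. Matoušková, *Translating finite sets into convex sets*, Bull. London Math. Soc. 33 (2001).

[R1] D. Ravasini, *Haar null closed and convex sets in separable Banach spaces*, arXiv preprint, October 2021.

[R2] D. Ravasini, *A topological characterisation of Haar null convex sets*, arXiv:2210.15545.

[S1] S. Solecki, *On Haar null sets*, Fund. Math. 149 (1996), 205–210.

[S2] S. Solecki, *Haar null and non-dominating sets*, Fund. Math. 170 (2001), 197–217.

[S3] S. Solecki, *Actions of non-compact and non-locally compact Polish groups*, J. Symbolic Logic 65 (2000).

[U] V. V. Uspenskij, *On subgroups of minimal topological groups*, Topology Appl. 155 (2008).
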